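# Expressivity for codensity bisimilarity: a short proof by rounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Komorida, Katsumata, Kupke, Rot and Hasuo proved that a modal logic characterizes codensity bisimilarity when its formulas form an approximating family. They deduced expressivity for bisimulation metrics, bisimulation uniformities and Markov processes. We give a short, self-contained proof of these results at full strength. One rounding lemma replaces two Stone–Weierstrass theorems and an Arzelà–Ascoli theorem. The duality-based form of the general theorem takes a few lines and loses two hypotheses. The Markov case needs neither the Unique Structure Theorem nor the π–λ theorem.

## 1. The theorem

### Setting

We work in an *expressivity situation* in the sense of [1]. It consists of the following data.

- A fibration $p:\mathbb E\to\mathbb C$ whose fibres $\mathbb E_X$ are complete lattices and whose reindexing maps $f^*$ preserve meets. There is an arrow $P\to P'$ over $f$ exactly when $P\sqsubseteq f^*P'$.
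- A functor $B:\mathbb C\to\mathbb C$, an object $\Omega$ with finite powers, and a predicate $\underline\Omega\in\mathbb E_\Omega$.
- Connectives $f_\sigma:\Omega^n\to\Omega$ that lift to $\underline\Omega^n\to\underline\Omega$. Equivalently, $\bigsqcap_i\pi_i^*\underline\Omega\sqsubseteq f_\sigma^*\underline\Omega$.
- Modalities $\tau_\lambda:B\Omega\to\Omega$ for $\lambda\in\Lambda$.

For a set $S$ of arrows $Y\to\Omega$ and a predicate $P\in\mathbb E_Y$, put
$$[S]=\bigsqcap_{k\in S}k^*\underline\Omega,\qquad \operatorname{Obs}P=\{k:P\sqsubseteq k^*\underline\Omega\},\qquad \tau S=\{\tau_\lambda\circ Bk:\lambda\in\Lambda,\ k\in S\}.$$
The first two operations reverse order, and $P\sqsubseteq[S]$ if and only if $S\subseteq\operatorname{Obs}P$. The set $S$ is **approximating** [1, Def. IV.2] if
$$[\tau S]\sqsubseteq[\tau\operatorname{Obs}[S]].$$

Fix a coalgebra $x:X\to BX$. Write $\heartsuit_\lambda k=\tau_\lambda\circ Bk\circ x$ and $\heartsuit S=\{\heartsuit_\lambda k:\lambda\in\Lambda,\ k\in S\}$, so that $x^*[\tau S]=[\heartsuit S]$. **Codensity bisimilarity** is the greatest fixed point $\nu F$ of the monotone map
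$$F(P)=[\heartsuit\operatorname{Obs}P]$$
on $\mathbb E_X$. It is also the greatest $P$ with $P\sqsubseteq FP$. We say that $F$ **stabilizes** if $\bigsqcap_nF^n\top$ is a fixed point, in which case this meet is $\nu F$.

Let $D$ be the set of interpretations of formulas, that is, the least set of arrows $X\to\Omega$ closed under the connectives and all $\heartsuit_\lambda$. Let $D_n$ consist of the interpretations of formulas of modal depth at most $n$. **Logical equivalence** is $[D]$. The logic is *adequate* if $\nu F\sqsubseteq[D]$, and *expressive* if $[D]\sqsubseteq\nu F$.

### Statement

**Theorem A** ([1, Prop. III.13, Thms. IV.5 and IV.7]). *The logic is adequate. It is expressive if either*

- *(a) $D$ is approximating, or*
- *(b) every $D_n$ is approximating and $F$ stabilizes.*

The duality-based form of this theorem, Theorem A′, is stated in Section 2.

**Theorem B** ([1, Cors. V.9, VII.9 and VI.9]). *In each of the following cases, $[D]=\nu F$.*

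1. **Metrics.** *Here $\mathbb C=\mathbf{Set}$, predicates are $1$-bounded pseudometrics, and $\sqsubseteq$ is $\ge$. The truth values are $[0,1]$ with its usual metric. The connectives are $1$, $\min$, $\neg u=1-u$, and $u\ominus q=\max(u-q,0)$ for rational $q\in[0,1]$. Assume that $\Lambda$ is finite, that each map $k\mapsto\tau_\lambda\circ Bk$ preserves uniform limits of sequences, and that $F$ stabilizes.*

2. **Uniformities.** *Here $\mathbb C=\mathbf{Set}$, predicates are uniformities, and $\sqsubseteq$ means "finer than". The truth values are $\mathbb R$ with its usual uniformity. The connectives are $1$, $\min$, $r+u$ and $ru$ for real $r$. Assume that each map $k\mapsto\tau_\lambda\circ Bk$ preserves boundedness and uniform limits of sequences.*

3. **Markov processes.** *Here $\mathbb C=\mathbf{Meas}$, and predicates are equivalence relations ordered by inclusion. The space $BX$ consists of the families $(\mu_a)_{a\in A}$ of subprobability measures on $X$. The truth values are $\{0,1\}$ with equality, and the connectives are $1$ and $\wedge$. For $a\in A$ and rational $r\in[0,1]$, the modality $\tau_{a,r}$ tests whether $\mu_a(\{1\})>r$. Assume that $A$ is countable and $X$ is analytic.*

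### Previous proofs

The proofs of Theorem A in [1] are short fixed-point arguments. Beohar et al. [2, 3] explain such arguments through the Galois connection between $[\,\cdot\,]$ and $\operatorname{Obs}$, and our notation follows their viewpoint. The proof of Theorem A′ in [1] is considerably longer.

Theorem B(1) is due to König and Mika-Michalski [4] for nonexpansive modalities, following van Breugel and Worrell [5]. The proof in [1] uses the Stone–Weierstrass and Arzelà–Ascoli theorems for totally bounded spaces from [6]. The later framework of Forster et al. [7] also rests on a Stone–Weierstrass property.

Theorem B(2) is due to [1] and relies on an approximation theorem of Császár [8]. Theorem B(3) goes back to Desharnais, Edalat and Panangaden [9]. Its proof in [1] follows the streamlined proof of Clerc et al. [10].

### What is new

| Result | Ingredients in [1] | Ingredients here |
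|---|---|---|
| A′ | Convergence of a transfinite sequence, construction of an adjoint, preservation of limits | One composite arrow, with two hypotheses dropped |
| B(1) | Two-point interpolation, Stone–Weierstrass, Arzelà–Ascoli, stepwise adequacy, Theorem A(b) | Lemma 1 and a finite subcover |
| B(2) | Császár's theorem | Lemma 1 again |
| B(3) | Unique Structure Theorem, π–λ theorem | Elementary regularity of measures and a convergent subsequence |

Lemma 1 also yields explicit finite sets of formulas that compute the finite-depth distances to a prescribed error (Corollary 2).

For Theorem A alone I claim only a condensed presentation of the known argument. As the remark in Section 2 shows, the inequality behind part (a) is equivalent to its conclusion. The substantive simplifications concern Theorem A′ and the approximation arguments. No lemma of [1] and no external approximation theorem is used below.

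## 2. The general principles

**Proof of Theorem A.** Every set $\operatorname{Obs}P$ is closed under the connectives. Indeed, reindexing the lifting condition along $\langle k_1,\dots,k_n\rangle$ gives
$$\bigsqcap_i k_i^*\underline\Omega\sqsubseteq(f_\sigma\circ\langle k_1,\dots,k_n\rangle)^*\underline\Omega .$$
The inequality $P\sqsubseteq FP$ says that $\operatorname{Obs}P$ is also closed under the modalities. Hence $D\subseteq\operatorname{Obs}\nu F$, which is adequacy.

If $S$ is approximating, applying $x^*$ to the definition gives
$$[\heartsuit S]\sqsubseteq F[S].\tag{1}$$
Also, for any monotone $F$, induction gives
$$P_{n+1}\sqsubseteq FP_n\ \text{ for all }n\quad\Longrightarrow\quad P_n\sqsubseteq F^n\top\ \text{ for all }n.\tag{2}$$

In case (a), $\heartsuit D\subseteq D$ and (1) give $[D]\sqsubseteq F[D]$, so $[D]\sqsubseteq\nu F$.

In case (b), $\heartsuit D_n\subseteq D_{n+1}$ and (1) give $[D_{n+1}]\sqsubseteq F[D_n]$. Thus $[D]\sqsubseteq[D_n]\sqsubseteq F^n\top$ by (2). Take the meet over $n$. ∎

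*Remark.* Every member of $D$ is a propositional combination of members of $\heartsuit D$, so $[D]=[\heartsuit D]$. If the logic is expressive, then $[D]=\nu F=F[D]$. Expressivity is therefore equivalent to (1) for $S=D$.

### The duality-based form

The setting of [1, §VIII] has the following data:

- an arbitrary lifting $\overline B$ of $B$ along $p$;
- a right adjoint $Q:\mathbb A^{\rm op}\to\mathbb C$ and a functor $\overline Q:\mathbb A^{\rm op}\to\mathbb E$ with $p\overline Q=Q$;
- a functor $L:\mathbb A\to\mathbb A$ with initial algebra $\alpha:L\Phi\to\Phi$;
- a natural transformation $\delta:BQ\to QL^{\rm op}$.

The theory map $\mathrm{th}:X\to Q\Phi$ is defined by
$$Q\alpha\circ\mathrm{th}=\delta_\Phi\circ B\mathrm{th}\circ x.$$
The comma category $X\downarrow Q$ has objects $(Y,\ f:X\to QY)$. An arrow $(Y,f)\to(Y',f')$ is a map $u:Y'\to Y$ with $Qu\circ f=f'$. This category has an endofunctor $T$ and a functor $H$ to $\mathbb E_X$, given by
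$$T(Y,f)=(LY,\ \delta_Y\circ Bf\circ x),\qquad H(Y,f)=f^*\overline QY.$$

Assume that $\mathbb A$ has an initial object $0$. Then $Q0$ is terminal, so $\mathbf 1=(0,!)$ is terminal in $X\downarrow Q$. Put $Z=(\Phi,\mathrm{th})$ and, in this subsection only, $F=x^*\circ\overline B$. Expressivity now means $HZ\sqsubseteq\nu F$.

**Theorem A′** (strengthening [1, Thm. VIII.2]). *Suppose that $F$ stabilizes. Then $HZ\sqsubseteq\nu F$ if either*

- *(i) $HT^n\mathbf 1\sqsubseteq F^n\top$ for all $n$, or*
- *(ii) $(\delta_Y\circ Bf)^*\overline QLY\sqsubseteq\overline B(f^*\overline QY)$ for every $(Y,f)$ of the form $T^n\mathbf 1$.*

The original also assumes that the initial sequence of $L$ stabilizes and that $\overline Q$ is a right adjoint.

**Proof.** The equation for $\mathrm{th}$ says that $\alpha$ is an arrow $Z\to TZ$. Iterating gives arrows $Z\to T^nZ\to T^n\mathbf 1$, so $HZ\sqsubseteq HT^n\mathbf 1$. Under (i), it follows that $HZ\sqsubseteq\bigsqcap_nF^n\top=\nu F$.

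Applying $x^*$ to (ii) gives $HT^{n+1}\mathbf 1\sqsubseteq F(HT^n\mathbf 1)$, which implies (i) by (2). ∎

## 3. The rounding lemma

Write $\|\cdot\|$ for the supremum norm. For a family $G$ of real functions on a set $X$, put
$$d_G(s,t)=\sup_{g\in G}|g(s)-g(t)|,\qquad d_\varnothing=0.$$

Fix an interval $I=[a,b]$ with integer endpoints, an integer $m\ge1$, and the finite grid $\Gamma=I\cap\frac1m\mathbb Z$. Let $G$ be a finite family of functions $X\to I$. A *cone* over $G$ is a function
$$\min\Bigl(b,\ q+\max_{g\in G}|g-q_g|\Bigr)\qquad\text{with } q,q_g\in\Gamma.$$
Let $N_m(G)$ be the set of pointwise minima of sets of cones. The empty maximum is $0$ and the empty minimum is $b$. There are finitely many cones, so **$N_m(G)$ is finite**.

**Lemma 1.** *Let $\varepsilon\ge0$, and let $h:X\to I$ satisfy*
$$|h(s)-h(t)|\le d_G(s,t)+2\varepsilon\qquad\text{for all }s,t\in X.$$
*Then $\|h-k\|\le\varepsilon+1/m$ for some $k\in N_m(G)$.*

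**Proof.** For $t\in X$, put $r_t=\min(b,h(t)+\varepsilon)\in I$ and
$$c_t=\min\Bigl(b,\ r_t+\max_{g\in G}|g-g(t)|\Bigr)=\min\bigl(b,\ h(t)+\varepsilon+d_G(\cdot,t)\bigr).$$
By hypothesis $c_t\ge h-\varepsilon$ everywhere, and $c_t(t)\le h(t)+\varepsilon$. Hence $\inf_tc_t$ is within $\varepsilon$ of $h$.

Round $r_t$ and each constant $g(t)$ to a nearest point of $\Gamma$. Each constant moves by at most $1/(2m)$, so $c_t$ moves by at most $1/m$ and becomes a cone. The infimum of these cones is the required $k$. ∎

The envelope $\inf_t c_t$ is McShane's [11], and such envelopes also appear in [4]. Rounding to a grid is a classical way to count Lipschitz functions [12]. Combining the two makes the infimum finite, so that it is a formula. It also places that formula in a finite list independent of $h$. The first fact replaces Stone–Weierstrass, and the second replaces Arzelà–Ascoli.

To be precise, in case B(1) with $I=[0,1]$, and in case B(2) with any $I$,
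$$G\subseteq D\quad\Longrightarrow\quad N_m(G)\subseteq D.\tag{3}$$
In case B(2), use $q=q\cdot1$, $\max(u,v)=-\min(-u,-v)$ and $|u|=\max(u,-u)$. In case B(1), use $q=1\ominus(1-q)$, $\max(u,v)=\neg\min(\neg u,\neg v)$, and
$$\min(1,q+u)=\neg\bigl((\neg u)\ominus q\bigr),\qquad |u-q|=\max\bigl(u\ominus q,\ (\neg u)\ominus(1-q)\bigr).$$

## 4. Metrics

Here $[S]=d_S$, and $\operatorname{Obs}d$ is the set of $d$-nonexpansive maps $X\to[0,1]$. By hypothesis, each $\heartsuit_\lambda$ is a continuous self-map of $[0,1]^X$ with the supremum metric. This space is complete.

**Proof of Theorem B(1).** Call $K\subseteq[0,1]^X$ *tame* if, for every $\varepsilon>0$, there is a finite $G\subseteq D$ such that each member of $K$ is within $\varepsilon$ of a member of $G$. For such a $G$,
$$d_K\le d_G+2\varepsilon.\tag{4}$$

*If $K$ is tame, so is $\operatorname{Obs}d_K$.* By (4) and Lemma 1, each member of $\operatorname{Obs}d_K$ is within $\varepsilon+1/m$ of the finite set $N_m(G)$. This set lies in $D$ by (3).

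*If $K$ is tame, so is $\heartsuit K$.* The closure $\overline K$ is complete and totally bounded, hence compact, and it lies in $\overline D$. For each $\lambda$, continuity shows that the open sets
$$\{k:\|\heartsuit_\lambda k-\heartsuit_\lambda g\|<\varepsilon\},\qquad g\in D,$$
cover $\overline K$. Finitely many of them suffice. Since $\heartsuit_\lambda g\in D$ and $\Lambda$ is finite, $\heartsuit K$ is tame.

Now $\top=d_\varnothing$ and $F(d_K)=d_{\heartsuit\operatorname{Obs}d_K}$. So every $F^n\top$ equals $d_K$ for some tame $K$. By (4), $F^n\top\le d_D$. Therefore $\nu F=\sup_nF^n\top\le d_D$, and adequacy gives the reverse inequality. ∎

For nonexpansive modalities, the case treated in [4], compactness is not needed at all.

**Corollary 2.** *In the metric setting, let $\Lambda$ be finite and let each $\heartsuit_\lambda$ be nonexpansive for $\|\cdot\|$. Fix $m\geq 1$, and put $G_0=\varnothing$ and $G_{n+1}=\heartsuit N_m(G_n)$. Then, whether or not $F$ stabilizes,*
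$$d_{G_n}\le F^n\top\le d_{G_n}+\frac{2n}{m}.$$

Read syntactically, $G_n$ is a finite list of formulas that depends only on $\Lambda$, $m$ and $n$. The same list works for every functor and coalgebra satisfying the hypothesis.

**Proof.** The case $n=0$ is trivial. Assume both bounds for $n$, and put $K=\operatorname{Obs}F^n\top$, so that $F^{n+1}\top=d_{\heartsuit K}$.

The lower bound says that $G_n\subseteq K$. Since $K$ is closed under the connectives, $G_{n+1}\subseteq\heartsuit K$. This gives the next lower bound.

By the upper bound and Lemma 1, every member of $K$ is within $(n+1)/m$ of $N_m(G_n)$. Hence every member of $\heartsuit K$ is within $(n+1)/m$ of $G_{n+1}$. This gives the next upper bound. ∎

## 5. Uniformities

Here $[S]$ has as a base the entourages $\{d_G<\eta\}$, for finite $G\subseteq S$ and $\eta>0$. The set $\operatorname{Obs}P$ consists of the real functions that are uniformly continuous for $P$.

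**Proof of Theorem B(2).** Every member of $D$ is bounded, by induction on formulas. Let $h\in\operatorname{Obs}[D]$ and $\varepsilon>0$. Choose a finite $G\subseteq D$ and $\eta>0$ such that
$$d_G(s,t)<\eta\quad\Longrightarrow\quad|h(s)-h(t)|\le2\varepsilon.$$
Since $G$ is a finite set of bounded functions, $X$ is a finite union of sets of $d_G$-diameter less than $\eta$. Hence $h$ is bounded.

Put $G'=\{(2\|h\|/\eta)\,g:g\in G\}\subseteq D$. If $d_G(s,t)\ge\eta$, then $d_{G'}(s,t)\ge2\|h\|$. So for all $s,t$,
$$|h(s)-h(t)|\le d_{G'}(s,t)+2\varepsilon.$$
Choose $I$ to contain the ranges of $h$ and of all members of $G'$. By Lemma 1 and (3), $h$ is within $\varepsilon+1/m$ of a member of $D$. As $\varepsilon$ and $m$ are arbitrary, $h$ is the uniform limit of a sequence $k_i\in D$.

By hypothesis, $\tau_\lambda\circ Bh$ is then the uniform limit of the functions $\tau_\lambda\circ Bk_i\in\tau D$. It is therefore uniformly continuous for $[\tau D]$. This says that $D$ is approximating, and Theorem A(a) applies. ∎

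## 6. Markov processes

Once more we show that an observation depends, up to $\varepsilon$, on finitely many formulas. The nested sets in the proof are the classical device from Choquet's capacitability argument [13].

Since $X$ is analytic, it is a metric space with its Borel σ-algebra, and there is a continuous surjection $f:Y\to X$ from a complete separable metric space. We use two elementary facts about a finite Borel measure $\rho$ on a metric space.

- **(M1)** Every Borel set contains closed sets of arbitrarily close measure. Indeed, the Borel sets that can be squeezed between a closed and an open set with arbitrarily small gap form a σ-algebra containing the closed sets.
- **(M2)** The outer measure $\rho^*$ is continuous along increasing unions of arbitrary sets. To see this, choose measurable hulls $E_n$ of the sets and replace them by the increasing hulls $\bigcap_{j\ge n}E_j$.

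**Lemma 3.** *Let $\rho$ be a finite measure on $X$, and let $h,g_1,g_2,\dots:X\to\{0,1\}$ be measurable. Suppose that $h(s)=h(t)$ whenever $g_i(s)=g_i(t)$ for all $i\ge1$. Then for every $\varepsilon>0$ there are $n$ and $\theta:\{0,1\}^n\to\{0,1\}$ such that*
$$\rho\{h\ne\theta(g_1,\dots,g_n)\}<\varepsilon.$$

**Proof.** Put $g_0=h$. By (M1), for each $i\ge0$ choose closed subsets of $\{g_i=0\}$ and $\{g_i=1\}$ whose union $C_i$ satisfies $\rho(X\setminus C_i)<\varepsilon2^{-i-1}$. The set $R_0=f^{-1}(\bigcap_iC_i)$ is closed, every $g_i\circ f$ is continuous on it, and $\rho(fR_0)>\rho(X)-\varepsilon$.

For each $n\geq 1$, countably many balls of radius $1/n$ cover $Y$. By (M2), we can intersect $R_{n-1}$ with a finite union of these balls to obtain a set $R_n$ that still satisfies
$$\rho^*(fR_n)>\rho(X)-\varepsilon.$$

We claim that for some $n$, the values of $g_1,\dots,g_n$ determine the value of $h$ on $fR_n$. Otherwise, for every $n$ choose $u_n,v_n\in R_n$ whose images agree on $g_1,\dots,g_n$ but not on $h$. Each $R_j$ contains all but finitely many of these points, so both sequences are totally bounded. Along a common subsequence they converge to points $u,v\in R_0$. By continuity, $f(u)$ and $f(v)$ agree on every $g_i$ with $i\ge1$ but not on $h$, a contradiction.

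Thus $h=\theta(g_1,\dots,g_n)$ on $fR_n$ for some $n$ and $\theta$. The set where this equation holds is measurable and contains $fR_n$, so its measure exceeds $\rho(X)-\varepsilon$. ∎

**Proof of Theorem B(3).** The set $D$ is countable, contains $1$, and is closed under products. List it as $g_1,g_2,\dots$, with repetitions if necessary.

Suppose that $[\tau D]$ relates $(\mu_a)$ and $(\mu'_a)$. Rational thresholds determine a number in $[0,1]$, so
$$\int g\,d\mu_a=\int g\,d\mu'_a\qquad\text{for all }g\in D,\ a\in A.$$

Let $h\in\operatorname{Obs}[D]$, $a\in A$ and $\varepsilon>0$. Apply Lemma 3 with $\rho=\mu_a+\mu'_a$, and put $c=\theta(g_1,\dots,g_n)$. Every function on $\{0,1\}^n$ is a polynomial, so $c$ is a linear combination of members of $D$. It therefore has the same integral under $\mu_a$ and $\mu'_a$. Hence
$$\Bigl|\int h\,d\mu_a-\int h\,d\mu'_a\Bigr|\le\int|h-c|\,d\rho<\varepsilon.$$

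Since $\varepsilon$ is arbitrary, the two integrals of $h$ are equal. So $[\tau\operatorname{Obs}[D]]$ also relates $(\mu_a)$ and $(\mu'_a)$. Thus $D$ is approximating, and Theorem A(a) applies. ∎

## References

1. Y. Komorida, S. Katsumata, C. Kupke, J. Rot, I. Hasuo. Expressivity of quantitative modal logics: categorical foundations via codensity and approximation. LICS 2021. arXiv:2105.10164.
2. H. Beohar, S. Gurke, B. König, K. Messing. Hennessy–Milner theorems via Galois connections. CSL 2023. arXiv:2207.05407.
3. H. Beohar, S. Gurke, B. König, K. Messing, J. Forster, L. Schröder, P. Wild. Expressive quantale-valued logics for coalgebras: an adjunction-based approach. STACS 2024. arXiv:2310.05711.
4. B. König, C. Mika-Michalski. (Metric) bisimulation games and real-valued modal logics for coalgebras. CONCUR 2018. arXiv:1705.10165.
5. F. van Breugel, J. Worrell. A behavioural pseudometric for probabilistic transition systems. *Theoret. Comput. Sci.* 331 (2005).
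6. P. Wild, L. Schröder, D. Pattinson, B. König. A van Benthem theorem for fuzzy modal logic. LICS 2018. arXiv:1802.00478.
7. J. Forster, S. Goncharov, D. Hofmann, P. Nora, L. Schröder, P. Wild. Quantitative Hennessy–Milner theorems via notions of density. CSL 2023. arXiv:2207.09187.
8. Á. Császár. On approximation theorems for uniform spaces. *Acta Math. Acad. Sci. Hungar.* 22 (1971).
9. J. Desharnais, A. Edalat, P. Panangaden. Bisimulation for labelled Markov processes. *Inform. and Comput.* 179 (2002).
10. F. Clerc, N. Fijalkow, B. Klin, P. Panangaden. Expressiveness of probabilistic modal logics: a gradual approach. *Inform. and Comput.* 267 (2019).
11. E. J. McShane. Extension of range of functions. *Bull. Amer. Math. Soc.* 40 (1934).
12. A. N. Kolmogorov, V. M. Tikhomirov. ε-entropy and ε-capacity of sets in function spaces. *Uspekhi Mat. Nauk* 14 (1959).
13. G. Choquet. Theory of capacities. *Ann. Inst. Fourier* 5 (1954).
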